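# Uniqueness of consistent random orderings under forbidden induced subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for all but finitely many graphs $H$, whether the uniform ordering is the only consistent random vertex ordering of the graphs with no induced copy of $H$. For large $H$, uniqueness fails exactly when $H$ has both adjacent and nonadjacent twins and neither $H$ nor its complement is 2-connected. We also settle all $H$ with at most five vertices. For finite lists of forbidden graphs, uniqueness is undecidable.

## 1. Introduction

A class $\mathcal P$ of finite graphs is *hereditary* if it is closed under isomorphism and taking induced subgraphs. A *random ordering* of $\mathcal P$ assigns to each $\Gamma\in\mathcal P$ a probability law on the linear orders of $V(\Gamma)$. It is *consistent* if

- (A) every isomorphism carries the law of its domain to the law of its range, and
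- (B) the law of $\Gamma$ restricts to the law of each induced subgraph.

Uniformly distributed orders are always consistent, and $\mathcal P$ is called *uniform* if it has no other consistent ordering. Angel, Kechris and Lyons [1] began the study of which classes are uniform, in connection with unique ergodicity of automorphism groups. Balister, Bollobás and Janson [2] developed it for general hereditary classes.

We consider the class $\mathcal F_{\mathcal H}$ of graphs with no induced subgraph in a finite list $\mathcal H$. We write $\mathcal F_H$ when $\mathcal H=\{H\}$.

### 1.1. One forbidden graph

Two vertices are *twins* if they have the same neighbours among the remaining vertices. Complementation preserves uniformity, and the following facts are known.

- (I) $\mathcal F_H$ is uniform if $H$ or its complement $\overline H$ is 2-connected ([1, Theorem 5.1], [2, Theorem 1.6]).
- (II) $\mathcal F_H$ is not uniform if $H$ is the three-vertex path $P_3$ or its complement [2, Example 2.1].
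- (III) Apart from these two graphs, $\mathcal F_H$ is uniform if $H$ has no adjacent twins or has no nonadjacent twins [2, Theorem 1.5].

Call $H$ *exceptional* if it has twins of both kinds and neither $H$ nor $\overline H$ is 2-connected. These are exactly the graphs that (I)–(III) leave undecided. To our knowledge, (II) gives the only previously known nonuniform classes $\mathcal F_H$.

**Theorem 1.1.** *There is a constant $h_0$ such that, for every graph $H$ with at least $h_0$ vertices, $\mathcal F_H$ is uniform if and only if $H$ is not exceptional.*

The smallest exceptional graphs are the *cricket*, a triangle with two pendant edges at one vertex, and its complement.

**Theorem 1.2.** *If $H$ has at most five vertices, then $\mathcal F_H$ is nonuniform if and only if $H$ or $\overline H$ is $P_3$ or the cricket.*

We do not decide the finitely many exceptional graphs with $6\le |V(H)|<h_0$.

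### 1.2. Finitely many forbidden graphs

By Theorem 1.1, uniformity of $\mathcal F_H$ is decidable in polynomial time. No effective criterion exists for longer lists.

**Theorem 1.3.** *There is no algorithm that decides, given a finite set $\mathcal H$ of finite graphs, whether $\mathcal F_{\mathcal H}$ is uniform.*

### 1.3. Discussion of main theorems

Say that $G\in\mathcal P$ has *bounded overlap* in $\mathcal P$ if, for some $M$, each vertex of each graph in $\mathcal P$ lies in at most $M$ vertex sets inducing $G$. In that case the order can be biased on the copies of $G$ without affecting smaller graphs. The task is to find such a $G$.

For the cricket, the Gosset graph works. For a large exceptional $H$ on $h$ vertices, we use a random graph on about $2^{h/2}$ vertices, just past the threshold at which $H$ appears. We condition it to avoid a large induced subgraph of $H$. Enough near-copies of $H$ survive that many copies of $G$ through one vertex would always complete one of them.

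### 1.4. Examples

**Example 1.4.** Attach $t\ge1$ pendant edges to one vertex of a clique on $s+1\ge2$ vertices. For $s+t$ large, forbidding this graph gives a uniform class if and only if $s=1$ or $t=1$.

**Example 1.5.** Take any graph, add an isolated edge and two isolated vertices, and then add a vertex adjacent to everything. The result is exceptional. Hence $\mathcal F_H$ is nonuniform for $2^{(1/2-o(1))h^2}$ graphs $H$ on $h$ vertices.

Section 2 contains preliminaries, and Section 3 proves Theorem 1.2. Section 4 constructs the random graph, from which Section 5 deduces Theorem 1.1. Section 6 proves Theorem 1.3, and Section 7 closes with remarks.

## 2. Preliminaries

### 2.1. Notation

Embeddings and copies are always induced. We write $N(u)$ for a neighbourhood, $\sim$ for adjacency, and $J+u$, $J-u$ for adding or removing an element. The logarithm $\log$ has base two.

### 2.2. Bounded overlap

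The case $M=1$ of the next proposition is contained in [2, Theorem 2.4].

**Proposition 2.1.** *If a graph $G$, neither complete nor empty, has bounded overlap in a hereditary class $\mathcal P$, then $\mathcal P$ is not uniform.*

*Proof.* Let $m=|V(G)|\ge3$. By [2, Lemma 2.3], there are random labels in $[0,1]$ on $V(G)$, any $m-1$ of them independent and uniform, whose order has a nonuniform law invariant under $\operatorname{Aut}(G)$. Average the law of the labels over $\operatorname{Aut}(G)$, and then over each cube of a regular grid. Ties have probability zero, so the order remains nonuniform if the grid is fine enough. We obtain an invariant density $1+f$, where $f$ is bounded and integrates to zero in each variable.

Let $\varepsilon=(2^mM\|f\|_\infty)^{-1}$. For $\Gamma\in\mathcal P$ and $U\subseteq V(\Gamma)$, put
$$\Lambda_U(t)=\sum_{\mathcal C}\prod_{C\in\mathcal C}\varepsilon f(t_C),\qquad t\in[0,1]^U,$$
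where $\mathcal C$ runs over all families of disjoint subsets of $U$ inducing $G$, including the empty family. For $x\in U$,
$$\Lambda_U=\Lambda_{U-x}+\sum_{C\ni x}\varepsilon f(t_C)\Lambda_{U\setminus C}.$$
By induction, $\Lambda_U\ge\Lambda_{U-x}/2>0$. Indeed, the inductive hypothesis gives $0<\Lambda_{U\setminus C}\le2^{m-1}\Lambda_{U-x}$, and the sum has at most $M$ terms.

Integrating out $t_x$ turns $\Lambda_U$ into $\Lambda_{U-x}$. These are therefore consistent probability densities, and they define a consistent ordering. On $G$ the density is $1+\varepsilon f$, so this ordering is not uniform. ∎

### 2.3. The shape of exceptional graphs

The following elementary fact is familiar from vertex Ramsey theory; compare [7].

**Lemma 2.2.** *If $H$ is exceptional, then $H$ or $\overline H$ is connected and has a cut vertex adjacent to all but at most one of the other vertices.*

*Proof.* Choose $u,u'$ such that $H-u$ and $\overline H-u'$ are disconnected. Then $H-u'$ is connected, so $u\ne u'$. If $H$ is disconnected, $u'$ is isolated in $H$ and is the required vertex of $\overline H$. The case of disconnected $\overline H$ is symmetric.

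Suppose both graphs are connected. Split $H-u$ into nonempty parts $A\ni u'$ and $B$ with no edges between them. If $A=\{u'\}$, then $u'$ is the required vertex of $\overline H$. Otherwise $\overline H-u-u'$ is connected. So $u$ is isolated in $\overline H-u'$, and it is the required vertex of $H$. ∎

### 2.4. Conditioning by the local lemma

Consider a finite family of events in the random graph $G(n,p)$. Suppose each is determined by the edges within a set of between $2$ and $h$ vertices, called its *support*. Call the family *sparse* if, for every pair of vertices, the events whose supports contain that pair have total probability at most $h^{-3}$.

**Lemma 2.3.** *Let $h$ be large, and let $\mathcal N$ be the event that no member of a sparse family occurs. Then $\mathbb P(\mathcal N)>0$, and every event $X$ determined by $\ell$ pairs of vertices satisfies*
$$\mathbb P(X\mid\mathcal N)\le e^{3\ell/h^3}\,\mathbb P(X).$$

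*Proof.* We use the local lemma [4] in the form of [6, Theorem 1.1]. Suppose numbers $x_E\in(0,1)$ satisfy $\mathbb P(E)\le x_E\prod(1-x_{E'})$, with the product over the other events sharing a variable with $E$. Then $\mathbb P(\mathcal N)>0$ and $\mathbb P(X\mid\mathcal N)\le\mathbb P(X)\prod(1-x_E)^{-1}$, with the product over the events sharing a variable with $X$. Take $x_E=2\mathbb P(E)$. ∎

## 3. The cricket

The Gosset graph $G$ has as its vertices the 56 vectors
$$\pm\sqrt2\,\bigl(e_i+e_j-\tfrac14(1,\dots,1)\bigr)\in\mathbb R^8,\qquad i<j.$$
They span a seven-dimensional space and have squared norm 3. Distinct vertices that are not opposite have inner product $\pm1$, and adjacency means inner product $1$. The graph is connected and 27-regular. We use three facts.

1. Four vertices with pairwise inner products $-1$ sum to zero, since their sum has norm zero. So there are no five such vertices.
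2. A clique has at most seven vertices, since its Gram matrix is nonsingular.
3. Summing over one vector $x$ from each opposite pair gives $\sum_x\langle x,z\rangle^2=2\sum_{i<j}(z_i+z_j)^2=12|z|^2$ whenever $\sum_i z_i=0$.

**Proposition 3.1.** *The Gosset graph is cricket-free and has bounded overlap among cricket-free graphs.*

*Proof.* Suppose $G$ contains a cricket with triangle $vab$ and leaves $c,d$ at $v$. No two neighbours of $v$ are opposite. So fact 1 applies to both $-v,a,c,d$ and $-v,b,c,d$, giving $a=b$, a contradiction.

Now let a cricket-free graph contain $G$ and two further vertices $y,y'$ with the same nonempty neighbourhood $S$ in $G$. Fix $v\in S$. The set $N_G(v)\setminus S$ is a clique if $y\sim y'$, and is independent otherwise. By facts 1 and 2 it has at most six vertices. So the number $d_v$ of neighbours of $v$ in $S$ is at least 21.

Let $S_v=\{w\in S:\langle v,w\rangle=-1\}$. No three vertices of $S_v$ span exactly one edge, since with $v$ and $y$ they would form a cricket. Thus $S_v$ is complete multipartite. It lies in $N(-v)$, so it has at most six parts. If a part contains three vertices $a,b,c$, then $v+a+b+c=0$. A vertex of another part would have inner product 2 with this sum, so in that case $|S_v|=3$. In all cases $|S_v|\le12$.

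Put $\sigma=\sum_{v\in S}v$, and let $k$ count the $v\in S$ with $-v\notin S$. Then $\sigma$ is the sum of these $k$ vectors, so fact 3 and the Cauchy–Schwarz inequality give $|\sigma|^2\le12k$. On the other hand,
$$|\sigma|^2=3k+\sum_{v\in S}(d_v-|S_v|)\ge3k+9|S|.$$
Hence $|S|=k\le28$ and equality holds throughout. But then $|S|=1+21+12$, a contradiction.

So every vertex of a copy of $G$ has degree at most $27+2^{56}$ in the surrounding graph. Since $G$ is connected, it has bounded overlap. ∎

*Proof of Theorem 1.2.* A pair of adjacent twins and a pair of nonadjacent twins are disjoint, and between them we have all edges or none. After complementing, assume we have all edges. These four vertices induce a 2-connected graph. A fifth vertex either has at least two neighbours among them, which preserves 2-connectivity, or is isolated, which gives the complement of the cricket. So the cricket and its complement are the only exceptional graphs on at most five vertices. Apply (I)–(III) and Propositions 2.1 and 3.1. ∎

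## 4. A conditioned random graph

In Sections 4 and 5, $H$ is exceptional and has $h$ vertices, where $h$ is sufficiently large. All estimates are uniform in $H$. Put $r=\lceil h^{1/4}\rceil$.

By Lemma 2.2 we may assume that $H$ is connected and
$$V(H)=\{v\}\sqcup A\sqcup B,\qquad 1\le a:=|A|\le|B|,$$
with no edges between $A$ and $B$. The vertex $v$ is adjacent to all others with at most one exception, called $w$ when it exists.

Fix a pair $Y_1$ of adjacent twins and a pair $Y_2$ of nonadjacent twins. Neither contains $v$, because $v$ has neighbours in both $A$ and $B$.

If $a\le h/3$, also fix a vertex $y_0$. Take it of minimum degree if that degree is at most $h/10$, and take any vertex of $A$ otherwise. In both cases $\deg y_0\le a$.

### 4.1. Choice of parameters

Let $H$ have edge density $(1+\xi)/2$, and let the vertices of $Y_i$ have degree $(1+u_i)h/2$. Choose $s$ so that
$$|s|\in\{10^{-6},10^{-8},10^{-10}\},\qquad \xi s\ge0,\qquad |u_i/s|\notin(1/12,6)\quad(i=1,2).\tag{4.1}$$
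This is possible because each $u_i$ excludes at most one value of $|s|$. Put $p=(1+s)/2$ and $q=1-p$.

For $J\subseteq V(H)$, let $\pi(J)$ be the product of $p$ over the edges of $H[J]$ and $q$ over its nonedges. Let $\operatorname{aut}(J)$ count the automorphisms of $H[J]$, and put
$$e(J)=n^{|J|}\pi(J)/\operatorname{aut}(J).$$
Call $J$ *large* if $|J|\ge h-r$. Let $\Phi(n)$ be the minimum of $e(J)$ over large $J$. Fix the least $n$ with $\Phi(n)\ge2^{0.98h}$, and put $V=\{1,\dots,n\}$.

We have $\Phi(n)\le(n/(n-1))^h2^{0.98h}\le 2^{2h}$. Also $\log\pi(J)=\log\pi(V(H))+O(rh)$ for large $J$. Hence
$$\log n=-h^{-1}\log\pi(V(H))+O(r),\qquad |\log n-h/2|\le2\cdot10^{-6}h.\tag{4.2}$$
Since $n$ is exponentially large, it follows that $\Phi(n)\le2^{0.98h+1}$.

**Lemma 4.1.** *(a) If $J$ is nonempty and not large, and $j=|J|$, then $e(J)\ge2^{0.499j(h-j)}$.*

*(b) If $J$ is large, $u\notin J$, and $N(u)\cap J$ has $\omega$ images under $\operatorname{Aut}(H[J])$, then*
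$$e(J+u)\le2^{-0.4999h}\,\omega\,e(J).$$

*Proof.* Both $-\log p$ and $-\log q$ are within $\eta=2\cdot10^{-6}$ of 1. For $j\le h/2$,
$$\log e(J)\ge j\bigl(\log n-(1+\eta)j/2-\log h\bigr).$$
For $j>h/2$, comparison with $e(V(H))\ge1$ gives
$$\log e(J)\ge(h-j)\bigl((1-\eta)(h+j-1)/2-\log n\bigr)-h\log h.$$
Part (a) follows from (4.2) and $h-j>r$.

An automorphism of $H[J]$ that preserves $N(u)\cap J$ extends to $H[J+u]$. So $e(J+u)/e(J)\le n\max(p,q)^{h-r}\omega$, which gives (b). ∎

### 4.2. The core

Copies of a highly symmetric $H$ can occur in large clusters, so we forbid a subgraph instead of $H$ itself. Put $\lambda=2^{\sqrt h}$, and let the *core* $K$ be a large set minimizing $e(K)\lambda^{|K|}$. Then
$$e(K)\le\lambda^r\Phi(n)\le2^{0.981h}.\tag{4.3}$$

**Lemma 4.2.** *The graph $H[K]$ does not embed in $H-v$, $H-Y_1$ or $H-Y_2$. If $a\le h/3$, it does not embed in $H-y_0$.*

*Proof.* Let $H[K']\cong H[K]$. By minimality,
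$$e(K'\cup X)\ge\lambda^{-|X|}e(K')\quad\text{for all }X\subseteq V(H)\setminus K'.\tag{4.4}$$
So by Lemma 4.1(b), for each $u\notin K'$ the set $N(u)\cap K'$ has at least $2^{0.49h}$ images under $\operatorname{Aut}(H[K'])$. For $u=v$ it would have at most $h$. Hence $v\in K'$.

Suppose $y_0\notin K'$. If $\deg y_0\le h/10$, there are at most $\sum_{i\le h/10}\binom hi\le2^{0.47h}$ images, which is too few. Otherwise all degrees in $H$ exceed $h/10$, so $H[K'-v]$ has at most ten components. Automorphisms fixing $v$ permute these components. They send $N(y_0)\cap(K'-v)$ into a union of components of total size at most $a\le h/3$. There are thus at most $h\,2^{10}2^{h/3}$ images, again too few.

Suppose finally that $Y_i\cap K'=\varnothing$. Put $k=|K'|$, and let $d=(1+u_i)h/2+O(r)$ be the number of neighbours of either twin in $K'$. As in Lemma 4.1(b),
$$\frac{e(K'\cup Y_i)}{e(K')}\le n^2\,(p^dq^{k-d})^2\binom kd.$$
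Use (4.2) and $\ln\binom kd\le h(\ln2-u_i^2/2)+o(h)$. Up to $o(1)$, the natural logarithm of the right side divided by $h$ is at most
$$\tfrac12\ln(1-s^2)+\Bigl(u_i-\frac\xi2\Bigr)\ln\frac{1+s}{1-s}-\frac{u_i^2}2\;\le\;-\frac{s^2}2+3|u_is|-\frac{u_i^2}2\;\le\;-\frac{s^2}4.$$
Both inequalities use (4.1). This contradicts (4.4). ∎

For each possible copy of $H[K]$ on a subset of $V$, consider the event that it appears in $G(n,p)$. Call these the *core events*. By symmetry and (4.3), those containing a given pair have total probability at most $h^2e(K)/n^2\le h^{-3}/2$. So they form a sparse family. Let $\mathbb P^*$ be the law of $G(n,p)$ conditioned on none of them occurring.

### 4.3. Embeddings after conditioning

Let $D\subseteq V(H)$. Let $(W_u)_{u\in D}$ be subsets of $V$, each of size at least $h^3$, any two of which are equal or disjoint. A *placement* is an injection $\varphi:D\to V$ with $\varphi(u)\in W_u$ for all $u$.

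For $J\subseteq D$, let $\operatorname{aut}_W(J)$ count the automorphisms of $H[J]$ preserving the map $u\mapsto W_u$. Put
$$e_W(J)=\frac{\pi(J)\prod_{u\in J}|W_u|}{\operatorname{aut}_W(J)},\qquad \Delta=\sum_{J\subseteq D,\ |J|\ge2}\binom h{|J|}\frac1{e_W(J)}.$$

The last step of the next proof adapts Boppana and Spencer's proof of Janson's inequality [3], with Lemma 2.3 in place of monotonicity.

**Lemma 4.3.** *Suppose that $|D|\ge r$, that $H[K]$ does not embed in $H[D]$, and that $1\le\mu\le h^{-4}/\Delta$. If $\mathcal Q$ is a fixed family containing at least half of all placements, then*
$$\mathbb P^*(\text{no }\varphi\in\mathcal Q\text{ is an embedding of }H[D])\le e^{-\mu/4}.$$

*Proof.* Let $E_\varphi$ be the event that $\varphi$ is an embedding. It has probability $\pi(D)\le h^{-3}/4$. Say that two events *meet* if their supports share at least two vertices.

*Overlaps with core events.* Classify a core event meeting $E_\varphi$ by the set $J\subseteq K$ mapped into $\varphi(D)$. There are at most $\binom h{|J|}\operatorname{aut}(J)$ embeddings of $H[J]$ in $H[D]$, and none when $J=K$. Each core event arises from $\operatorname{aut}(K)$ injections. Therefore
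$$\sum_{\text{core }E\text{ meeting }E_\varphi}\mathbb P(E\mid E_\varphi)\le\sum_{J\subsetneq K,\ |J|\ge2}\binom h{|J|}\frac{e(K)}{e(J)}\le\frac1{20}.\tag{4.5}$$
For the last inequality, the large $J$ contribute at most $h^{2r+1}/\lambda$. By Lemma 4.1(a) and (4.3), the others contribute at most $h\,2^{0.981h-0.498\cdot2(h-2)}$.

*Thinning.* Draw $t=\lceil\mu/\pi(D)\rceil$ independent uniform members $\varphi_1,\dots,\varphi_t$ of $\mathcal Q$, and write $E_i=E_{\varphi_i}$. A draw takes prescribed values on $J$ with probability at most $4/\prod_{u\in J}|W_u|$.

Fix $i$. Classifying overlaps as above, and using $t\pi(D)\le2\mu$, we obtain
$$\mathbb E\sum_{i'\ne i:\ E_{i'}\text{ meets }E_i}\mathbb P(E_{i'}\mid E_i)\le8\mu\Delta,$$
$$\mathbb E\sum_{i'\ne i}\binom{|\varphi_i(D)\cap\varphi_{i'}(D)|}2\pi(D)\le16\mu\Delta.$$
Here the expectations are over the draws. By Markov's inequality, we can fix the draws so that, for at least half of the indices $i$, the first sum is at most $1/20$ and the second is at most $h^{-3}/4$. Keep only these $E_i$. Together with the core events, they form a sparse family.

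*Successive conditioning.* Fix a kept $E_i$, and consider the core events and the earlier kept events. Let $\mathcal N_1$ say that none of those meeting $E_i$ occurs, and let $\mathcal N_2$ say that none of the others occurs. Since $E_i$ is independent of $\mathcal N_2$, Lemma 2.3 and (4.5) give
$$\mathbb P(E_i\mid\mathcal N_1\cap\mathcal N_2)\ge\mathbb P(E_i\cap\mathcal N_1\mid\mathcal N_2)\ge\pi(D)-2\sum_E\mathbb P(E_i\cap E)\ge\frac{\pi(D)}2.$$
The sum runs over the events in the definition of $\mathcal N_1$. Hence no kept event occurs with $\mathbb P^*$-probability at most $(1-\pi(D)/2)^{t/2}\le e^{-\mu/4}$. ∎

Most applications have the following form. Let $y\in V(H)\setminus D$, and let $W_1,W_0\subseteq V$ be disjoint. A *$(D,y)$-copy in $(W_1,W_0)$* is an embedding of $H[D]$ that sends the neighbours of $y$ into $W_1$ and the other vertices into $W_0$.

**Lemma 4.4.** *In this setting let $|W_i|=\rho_in$ with $\rho_i\ge1/h$. Put $\delta=\deg(y)/h$ and*
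$$\tau=\delta\log(2\rho_1)+(1-\delta)\log(2\rho_0).$$
*Suppose $e(J+y)\ge2^{\gamma h}$ whenever $J\subseteq D$ and $J+y$ is large. Then*
$$\Delta\le2^{-0.99h}+2^{-(\gamma+\tau-0.501)h}.$$
*The second term can be omitted if $D+y$ is not large.*

*Proof.* Let $J$ contain $j_1$ neighbours and $j_0$ nonneighbours of $y$, and put $j=j_1+j_0$. Since $\operatorname{aut}_W(J)\le\operatorname{aut}(J+y)$,
$$e_W(J)\ge n^{-1}e(J+y)(\rho_1/p)^{j_1}(\rho_0/q)^{j_0}.$$
By Lemma 4.1(a), the sets with $J+y$ not large contribute at most
$$\sum_{2\le j<h-r-1}n\,h^{3j}\,2^{-0.499(j+1)(h-j-1)}\le hn\,2^{-0.498\cdot3(h-3)}\le2^{-0.99h}.$$
For the other sets, $j_1=\delta h+O(r)$ and $j_0=(1-\delta)h+O(r)$. Their number and their binomial weights are $2^{o(h)}$. Together with (4.2), this gives the second term. ∎

### 4.4. Properties of the conditioned graph

Put $\rho_*=1/h$ if $a\le r$, and $\rho_*=1/4$ otherwise. When $a>r$, write $\{A,B\}=\{A',B'\}$ so that $v$ is adjacent to all of $B'$, and put $a'=|A'|$ and $\theta=0.738^{a'}$.

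**Proposition 4.5.** *There is an $H$-free graph $G$ on $V$ with the following properties.*

**(G1)** *All degrees lie between $0.499n$ and $0.501n$. If $|T|\ge0.01n$, then all but at most $0.001n$ vertices have at least $0.495|T|$ neighbours and at least $0.495|T|$ nonneighbours in $T$.*

**(G2)** *If $|S|=\rho n$, there is a $(D,y)$-copy in $(S,V\setminus S)$ in each of these cases:*

- *(i) $D=V(H)\setminus Y_i$, $y\in Y_i$, and $0.4\le\rho\le0.6$. If $a>h/3$, the range extends to $1/4\le\rho\le0.6$.*
- *(ii) $D=V(H)-v$, $y=v$, and $0.6\le\rho\le0.999$.*
- *(iii) $a\le h/3$, $D=V(H)-y_0$, $y=y_0$, and $\rho_*\le\rho\le0.4$.*

**(G3)** *If $W_1,W_0$ are disjoint and each has at least $0.47n$ vertices, then $(W_1,W_0)$ contains an $(A,v)$-copy and a $(B,v)$-copy. If $w$ exists, it also contains a $(V(H)\setminus\{v,w\},w)$-copy.*

*If $a>r$, then in addition:*

**(G4)** *Every set of at least $0.73^{a'}n$ vertices contains a copy of $H[B']$.*

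**(G5)** *Let $W_1,W_0$ be disjoint, each with at most $0.501n$ vertices. Let $(T_z)_{z\in R}$ be a nonempty finite family of sets, each meeting both $W_1$ and $W_0$ in at least $0.37n$ vertices. Then some $(A',v)$-copy in $(W_1,W_0)$ lies inside $T_z$ for at least $\theta|R|/10$ indices $z$.*

*Proof.* A graph with law $\mathbb P^*$ is $H$-free. We show that each property holds with probability $1-o(1)$. By Lemma 4.2, $H[K]$ embeds in none of the graphs $H[D]$ used below.

*(G1).* By Hoeffding's inequality and Lemma 2.3, a given degree is out of range with probability at most $\exp(-cn+3n/h^3)$, where $c>0$ is absolute.

If the second assertion fails for $T$, there is a set $X$ of at least $n/2000$ vertices that all fail in the same direction. Then $\sum_{x\in X}|N(x)\cap T|$ differs from its unconditioned mean by at least a constant times $n^2$. This has $\mathbb P^*$-probability at most $\exp(-cn^2+3n^2/h^3)$, and there are at most $4^n$ pairs $(X,T)$.

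*(G2) and (G3).* In Lemma 4.4 we may always take $\gamma=0.98$. By Lemma 4.1(b), we may take $\gamma=1.479$ if there is a vertex $u\notin D+y$ for which $N(u)\cap(J+y)$ always has at most $h$ images under $\operatorname{Aut}(H[J+y])$. There is such a vertex in three cases:

- In (G2)(i), take the twin of $y$. The set is then the open or closed neighbourhood of $y$ in $H[J+y]$.
- For the $(B,v)$-copy, take $u\in A$. The set is then contained in $\{v\}$.
- For the copy with $y=w$, take $u=v$. The set then omits only $w$.

In (G2), $\tau$ is concave in $\rho$, and it decreases in $\delta$ when $\rho<1/2$. If $a>h/3$, the twins have $\delta\le2/3$. In case (ii), $\delta\ge1-2/h$. In case (iii), $\delta\le a/h\le1/3$. Evaluating at the endpoints gives the following bounds.

| Case | $\gamma$ | Lower bound for $\tau$ |
|---|---|---|
| (G2)(i), $0.4\le\rho\le0.6$ | $1.479$ | $-0.322$ |
| (G2)(i), $1/4\le\rho\le0.4$ | $1.479$ | $-0.472$ |
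| (G2)(ii) | $0.98$ | $0.26$ |
| (G2)(iii), $a>r$ | $0.98$ | $0.05$ |
| (G2)(iii), $a\le r$ | $0.98$ | $0.26$ |
| (G3), except the $(A,v)$-copy | $1.479$ | $-0.09$ |

For the $(A,v)$-copy, enlarge $A$ within $V(H)-v$ to $r$ vertices if necessary. Then $D+y$ is not large.

In every case $\Delta\le2^{-0.505h}$. Apply Lemma 4.3 with $\mu=2^{0.502h}$. Since $\mu/n\to\infty$, a union bound over the $O(3^n)$ choices of sets proves both properties.

*(G4).* Let $W$ have $\ell=\lceil0.73^{a'}n\rceil\ge2^{0.045h}$ vertices. Take $D=B'$ and $W_u=W$ for all $u$. For $J\subseteq B'$ of size $j$ we have $h-j>a'>r$, so Lemma 4.1(a) gives
$$e_W(J)=e(J)(\ell/n)^j\ge2^{0.044j(h-j)}.$$
The sets with $j\ge50$ thus contribute at most $n^{-2}$ to $\Delta$. For $2\le j<50$, the definition gives $e_W(J)\ge c\ell^2$. Hence $\Delta\le h^{101}/\ell^2$. Apply Lemma 4.3 with $\mu=\ell^{3/2}$, and sum over the at most $n^\ell$ sets $W$.

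*(G5).* Put $m=\lceil2^{0.44h}\rceil$, so that $\theta m\ge2^{0.001h}$. Consider a list $(W_1,W_0,T^1,\dots,T^m)$ satisfying the hypotheses of (G5). Let $\Omega$ be the set of placements of $A'$ in $(W_1,W_0)$. Call a placement *popular* if it lies inside at least $\theta m/2$ of the sets $T^i$.

Each $T^i$ contains at least $(0.37n-h)^{a'}\ge\theta|\Omega|$ placements. The unpopular placements account for fewer than $\theta m|\Omega|/2$ such containments in total. So for some $i$, at least half of the placements inside $T^i$ are popular.

Apply Lemma 4.3 to these popular placements, with target sets $W_1\cap T^i$ and $W_0\cap T^i$. As $A'+v$ is not large, Lemma 4.4 allows $\mu=2^{0.98h}$. There are at most $2^{(m+2)n}$ lists, and $(m+2)n\le2^{0.941h}$. So with probability $1-o(1)$, every list has a popular placement that is an embedding.

Fix such a graph and a family $(T_z)_{z\in R}$. Draw $T^1,\dots,T^m$ independently, using uniform indices from $R$. A placement lying in fewer than $\theta|R|/10$ of the sets $T_z$ becomes popular with probability at most $(e/5)^{\theta m/2}<n^{-h}$, by Chernoff's inequality. For some draw, therefore, no such placement is popular. The popular embedding for that draw proves (G5). ∎

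## 5. Overlapping copies

Fix $G$ as in Proposition 4.5. Call $S\subseteq V$ *repeatable* if some $H$-free graph contains $G$ and two further vertices, each with neighbourhood $S$ in $V$.

**Lemma 5.1.** *If $S$ is repeatable, then $|S|<\rho_*n$ or $S=V$.*

*Proof.* If $\rho_*n\le|S|\le0.999n$, one of the cases of (G2) applies. In case (i), choose $Y_1$ or $Y_2$ according to whether the two new vertices are adjacent. They then complete the copy to $H$. In cases (ii) and (iii), one new vertex completes it.

Suppose $|S|>0.999n$ and there is a vertex $x\in V\setminus S$. If $w$ does not exist, apply (G2)(ii) to a subset of $S$ of size $\lceil0.6n\rceil$. If $w$ exists, apply the last part of (G3) to $(S\cap N(x),S\setminus N(x))$, and let $x$ play the role of $w$. In both cases a new vertex, in the role of $v$, completes a copy of $H$. ∎

**Proposition 5.2.** *The graph $G$ has bounded overlap in $\mathcal F_H$.*

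*Proof.* Suppose not. Then $H$-free graphs contain arbitrarily many embeddings $g_i$ of $G$, with distinct images, that agree at some $x\in V$. Colour each pair $i<j$ by the pattern of equalities and adjacencies between $g_i(u)$ and $g_j(u')$, for $u,u'\in V$. Ramsey's theorem gives four embeddings $g_0,\dots,g_3$ whose pairs all have the same colour.

If the pattern includes $g_i(u)=g_j(u')$, then $g_1(u)=g_2(u')=g_0(u)=g_1(u')$, so $u=u'$. The four embeddings therefore agree on a set $C\ni x$, and their images are otherwise disjoint. The set $Z=V\setminus C$ is nonempty. For $z\in Z$ put
$$S_z=\{u:g_1(u)\sim g_2(z)\},\qquad S'_z=\{u:g_2(u)\sim g_1(z)\}.$$
The vertices $g_2(z),g_3(z)$ show that $S_z$ is repeatable, and $g_0(z),g_1(z)$ show that $S'_z$ is repeatable. Both sets agree with $N_G(z)$ on $C$.

Let $L=\{z\in Z:S_z\ne V\}$. By Lemma 5.1, $|S_z|<\rho_*n$ for $z\in L$. We claim that at least one of the following holds.

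- (α) At least $0.1n$ vertices $z\in L$ have $|S_z|\ge0.004n$.
- (β) $|L|\ge(0.99-\rho_*)n$.

Suppose first that $|C|\ge0.01n$. Any $z\in Z$ has $C\subseteq N(z)$ or $|N(z)\cap C|<n/4$. Either way, the degree bounds give $|Z|\ge0.24n$. By (G1), all but $0.001n$ vertices of $Z$ have at least $0.004n$ neighbours and at least one nonneighbour in $C$. This gives (α).

If $|C|<0.01n$, then $x$ has a nonneighbour $z_0\in Z$. Since $x\notin S'_{z_0}$, we have $|S'_{z_0}|<\rho_*n$. But $Z\setminus L\subseteq S'_{z_0}$, which gives (β). This proves the claim.

*Case 1: $a\le r$.* Here $\rho_*=1/h$, so (α) is impossible and (β) holds. By (G3), there is an $(A,v)$-copy $\varphi$ in $(L\cap N(x),L\setminus N(x))$. The set
$$T=V\setminus\Bigl(\{x\}\cup\bigcup_{z\in\varphi(A)}S_z\Bigr)$$
omits at most $1+rn/h=o(n)$ vertices. So (G3) also gives a $(B,v)$-copy $\psi$ in $(T\cap N(x),T\setminus N(x))$. Then $g_2\varphi(A)$, $g_1(x)$ and $g_1\psi(B)$ together induce $H$, a contradiction.

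*Case 2: $a>r$.* For $z\in L$, the set $T_z=V\setminus S_z$ has more than $3n/4$ vertices. Say that a vertex $o$ *suits* $z$ if $o\in S_z$ and $o$ has at least $0.37n$ neighbours and at least $0.37n$ nonneighbours in $T_z$.

Some vertex suits at least $10^{-4}n$ members of $L$. Indeed, if (α) holds, then by (G1) each of the vertices $z$ in (α) is suited by at least $0.003n$ vertices, and we average. If (α) fails, then (β) holds, so $x$ has at least $(0.499-0.26-0.1)n$ neighbours $z\in L$ with $|S_z|<0.004n$. It suits all of them.

Fix such a vertex $o$, and let $R$ be the set of vertices it suits. Apply (G5), with $W_1$ and $W_0$ the neighbours and nonneighbours of $o$. We obtain an $(A',v)$-copy $\varphi$ for which
$$R'=\{z\in R:\varphi(A')\subseteq T_z\}$$
has at least $10^{-5}\theta n\ge0.73^{a'}n$ vertices. The last inequality uses $a'>r$. By (G4), there is an embedding $\psi$ of $H[B']$ in $G[R']$.

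Every vertex of $g_2\psi(B')$ is adjacent to $g_1(o)$ and to no vertex of $g_1\varphi(A')$. Together these vertices induce $H$, a contradiction. ∎

*Proof of Theorem 1.1.* If $H$ is large and not exceptional, then $\mathcal F_H$ is uniform by (I) and (III). If $H$ is large and exceptional, the graph $G$ is neither complete nor empty, by (G1). Propositions 5.2 and 2.1 show that $\mathcal F_H$ is not uniform. ∎

## 6. Undecidability

### 6.1. A criterion for uniformity

The next lemma is a variant of [2, Theorem 1.8(i)] and uses the limiting ranks of [2, Section 3]. We also need the consequence of that theorem that the class $\mathcal S$ of stars with added isolated vertices is uniform.

**Lemma 6.1.** *Let $\mathcal P\supseteq\mathcal S$ be hereditary and closed under adding isolated vertices. Suppose that every $\Gamma\in\mathcal P$ with $V(\Gamma)\ne\varnothing$ has a vertex that can be replaced by any number of nonadjacent twins without leaving $\mathcal P$. Then $\mathcal P$ is uniform.*

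*Proof.* Extend a consistent ordering of $\Gamma$ to infinitely many added isolated vertices. By de Finetti's theorem, the limiting proportion $U_u$ of these that precede $u\in V(\Gamma)$ exists almost surely. Since $\mathcal S$ is uniform, the $U_u$ are pairwise independent and uniform on $[0,1]$, and they determine the order of $\Gamma$.

Let $k_u$, $u\in V(\Gamma)$, be nonzero integers. Replace the given vertex $z$ by twins $z_1,\dots,z_m$. Consistency and pairwise independence give
$$\Bigl|\mathbb E\prod_ue^{2\pi ik_uU_u}\Bigr|\le\mathbb E\Bigl|\frac1m\sum_{j=1}^me^{2\pi ik_zU_{z_j}}\Bigr|\le m^{-1/2}.$$
So the left side vanishes. The same holds for every induced subgraph, and hence the $U_u$ are independent. ∎

### 6.2. Encoding tilings

Gurevich and Koryakov [5] proved that it is undecidable whether a finite set of Wang tiles admits a doubly periodic tiling of the plane. Number the given tiles $1,2,\ldots$, and encode a tiled square or torus as a graph. Each cell contributes the following.

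- A *hub*, with a cycle of length $5+t$ attached at it, where $t$ is the tile of the cell.
- A path of length three from its hub to the hub of the eastern cell, with a triangle attached at the first internal vertex.
- A similar path to the hub of the northern cell, with a pentagon in place of the triangle.

Paths that would leave a square are omitted.

A *patch* is the encoding of a correctly tiled $5\times5$ square, with one vertex of the middle cell chosen as *root*. Its *centre* consists of the vertices contributed by the middle nine cells. A patch has minimum degree two and no 4-cycle, so it has no nonadjacent twins.

*Proof of Theorem 1.3.* Let $\mathcal P$ consist of the graphs $\Gamma$ with the following property. For every copy of a patch in $\Gamma$, each outside vertex with a neighbour in the centre is a nonadjacent twin, in $\Gamma$, of a nonroot vertex of that copy.

This class is hereditary. A violation is witnessed by the patch, the outside vertex, and at most one further vertex for each vertex of the patch. So $\mathcal P=\mathcal F_{\mathcal H}$ for a finite list $\mathcal H$ computable from the tiles. We show that $\mathcal P$ is nonuniform exactly when a doubly periodic tiling exists.

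*Suppose there is such a tiling.* Let $G$ encode a tiled torus with both sides at least seven. In any copy of a patch in $G$, the nine central hubs and the twelve hubs next to them have degree at least five, so they are hubs of $G$. The paths between them, and then the attached cycles, must also be those of $G$. So the centre has no outside neighbour, and $G\in\mathcal P$.

Suppose $\Gamma\in\mathcal P$ contains $G$ and a further vertex $y$ adjacent to some $u\in V(G)$. Using the patch of $G$ rooted at $u$, we see that $y$ is a nonadjacent twin of some $x\in V(G)$. Using the patch rooted at $x$, we see that $y$ is also a nonadjacent twin of a second vertex of $G$. This is impossible, since $G$ has no nonadjacent twins. So copies of $G$ are components, and Proposition 2.1 applies.

*Suppose there is no such tiling.* We first show that every $\Gamma\in\mathcal P$ with at least one vertex has a vertex that is not the root of any patch. Assume otherwise.

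Then $\Gamma$ has no nonadjacent twins. Indeed, a twin of a root would also be a twin of a second vertex of its patch, giving twins within the patch. Hence no centre has an outside neighbour.

The vertices of degree six in $\Gamma$ now form a nonempty finite set, and each is the middle hub of a patch. Each such vertex $c$ has a tile, an eastern successor $\alpha(c)$ and a northern successor $\beta(c)$, all read off from $\Gamma$. The patches show that $\alpha$ and $\beta$ commute and that adjacent tiles match. For some $k\ge1$ we have $\alpha^{2k}=\alpha^k$ and $\beta^{2k}=\beta^k$. The tiles of $\alpha^i\beta^j(c)$ for $i,j\ge k$ then give a doubly periodic tiling, a contradiction.

So let $z$ be a vertex that is not a root, and replace it by any number of nonadjacent twins. A patch in the new graph uses at most one of them, so by symmetry we may regard it as a patch in $\Gamma$. Its root is not $z$. If it contains $z$, the new vertices are twins of a nonroot vertex. In all other cases, the defining condition is inherited from $\Gamma$.

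The new graph is therefore in $\mathcal P$. Clearly $\mathcal P$ contains $\mathcal S$ and is closed under adding isolated vertices. By Lemma 6.1, $\mathcal P$ is uniform. ∎

## 7. Concluding remarks

### 7.1. Relation to vertex Ramsey properties

Graphs with a cut vertex adjacent to all but one of the other vertices are also the difficult case in the study by Rödl, Sauer and Zhu [7] of when $\mathcal F_H$ is vertex Ramsey. That question concerns monochromatic copies under vertex colourings. Proposition 2.1 needs more than a colouring with no monochromatic copy of $G$: it needs a bound on the number of copies through each vertex.

### 7.2. The remaining graphs

The constant $h_0$ is effective but very large. Theorems 1.1 and 1.2 suggest that $\mathcal F_H$ is nonuniform for every exceptional $H$. By Proposition 2.1, it would suffice to find, for each remaining $H$, one graph of bounded overlap that is neither complete nor empty.
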